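\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\E}{\mathbb E}

\title{Sampling boxed plane partitions in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an exact sampling algorithm for uniformly distributed plane partitions in an $a\times b\times c$ box, or lozenge tilings of a hexagon, with expected running time $O(ab+bc+ca)$. This is proportional to the number of lozenges, hence optimal, and it replaces the cubic cost of the shuffling algorithm by a quadratic one. Each vertical section of the tiling is obtained from the previous one by rounding down the zeros of a random rational function. Only fair random bits and integer arithmetic are used.

The algorithm extends to trapezoids, to the measures $q^{\rm volume}$, and to a range of $q$-Racah measures. For $a\le b\le c$, a variant outputs the plane partition as an $a\times b$ array in expected time $O(ab\log^3(2c))$.
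\end{abstract}

\section*{Introduction}

Fix positive integers $a,b,c$, and let $\Omega_{a\times b\times c}$ be the set of lozenge tilings of the equiangular hexagon with consecutive sides $a,b,c,a,b,c$. Such a tiling consists of $ab+bc+ca$ lozenges. It depicts a \emph{boxed plane partition}, that is, an $a\times b$ array $(\pi_{ij})$ of integers from $\{0,\dots,c\}$ that weakly decrease along rows and columns. The uniform measure on $\Omega_{a\times b\times c}$ is one of the standard models of a random surface, see \cite{CLP}, \cite{Gor}.

Our purpose is to determine how fast this measure can be sampled. We show (Theorem \ref{Th_main}) that for all $a,b,c$ an exact sample can be produced in expected time
$$
O(ab+bc+ca).
$$
No algorithm that lists the lozenges can do better by more than a constant factor. Time is counted in operations on words of $O(\log(a+b+c))$ bits, and all issues of numerical precision are included in the bound.

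The shuffling algorithm of Borodin and Gorin \cite{BG} takes $O((a+b)bc)$ steps. For the regular hexagon of side $L$ this is $O(L^3)$, against our $O(L^2)$. Krattenthaler's bijective algorithm \cite{Kr} and Wilson's determinant algorithm \cite{W1} are also cubic. The best earlier exponent known to us comes from the planar matching algorithm of Mucha and Sankowski \cite{MS}. It uses $O(L^\omega)$ arithmetic operations, where $\omega$ is the exponent of matrix multiplication, and the numbers involved may be long. Local Markov chains \cite{LRS}, \cite{W2} are slower. In particular, the mixing time $L^{2+o(1)}$ of the Glauber dynamics, recently established by Aggarwal and Toninelli \cite{AT}, corresponds to $L^{4+o(1)}$ attempted flips.

The shuffling algorithm passes through a sequence of hexagons and rebuilds the whole tiling each time. We sweep one hexagon once. Suppose that the horizontal lozenges on a vertical line have positions $x_1<\dots<x_n$. Choose a uniformly random probability vector $(w_1,\dots,w_n)$ and form
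$$
f(t)=\sum_{j=1}^n\frac{w_j}{t-x_j}.
$$
It turns out that the \emph{integer parts of the zeros of $f$} have exactly the law of the positions on the next line (Theorem \ref{Th_round}). Thus we only need the signs of $f$ at integer points. Most of them can be certified from a rough approximation of $f$, at constant average cost.

We prove two further results. For a thin box the array $(\pi_{ij})$ is much smaller than the tiling, and Theorem \ref{Th_thin} samples it in time $O(ab\log^3(2c))$ for $a\le b\le c$. This is optimal up to the logarithmic factor, which we do not know how to remove. Borodin, Gorin and Rains \cite{BGR} extended the shuffling algorithm, at the same cubic cost, to $q$-Racah weights. Theorem \ref{Th_q} gives a linear time sampler for a range of these weights, including $q^{\rm volume}$ uniformly in $q$.

The law of the zeros of $f$ goes back to Dixon \cite{Dix} and Anderson \cite{And}. It is familiar in random matrix theory as the law of the eigenvalues of a corner, see \cite{Bar}, \cite{FR}, and its formal resemblance to the branching rule for Schur polynomials is classical. We have not met in the literature the exact coupling of the two by rounding. Our evaluation of $f$ is a version of the fast multipole method \cite{GR}, which was applied to equations of the form $f=0$ in \cite{GE}. Accuracy that depends on the scale was used in \cite{Sau}, and Proposition \ref{Prop_tree} is the standard tree code, cf.\ \cite{BH}. Revealing random digits only on demand is a standard device of exact sampling, see \cite{KY}.

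Here is the plan of the paper. Section 1 fixes the notation and the model of computation. Section 2 constructs the Markov step between neighboring vertical lines. Section 3 implements it in linear time and contains the main theorem. Section 4 deals with thin boxes, and Section 5 with $q$-deformed measures.

\section{Basic model}

Let $\mathcal X_n$ be the set of integer tuples $x=(x_1<\dots<x_n)$. We call the $x_j$ \emph{particles}. The other integers between $x_1$ and $x_n$ are \emph{holes}. For $x\in\mathcal X_n$ and $y\in\mathcal X_{n-1}$ write $y\prec x$ if
$$
x_i\le y_i<x_{i+1},\qquad i=1,\dots,n-1.
$$
A \emph{(Gelfand--Tsetlin) pattern} is a sequence $x^1\prec x^2\prec\dots\prec x^N$ of \emph{rows} $x^n\in\mathcal X_n$. The top row $x^N$ will be fixed and contained in $\{0,\dots,M-1\}$, so that $N\le M$. Patterns encode lozenge tilings of a trapezoid: $x^n$ lists the horizontal lozenges on the $n$th vertical line, see \cite{CLP}. The remaining lozenges are recovered by one scan of each line.

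Put $\lambda^n_i=x^n_{n+1-i}-(n-i)$. Interlacing then reads $\lambda^n_i\ge\lambda^{n-1}_i\ge\lambda^n_{i+1}$. The hexagon corresponds to
\begin{equation}\label{hexagon}
N=a+b,\qquad M=a+b+c,\qquad \lambda^N=(c^a,0^b).
\end{equation}
Indeed, in this case $\lambda^n_i=0$ for $i>a$, and $\lambda_i^n=c$ for $n\ge i+b$. The other entries form an arbitrary boxed plane partition,
$$
\pi_{ij}=\lambda_i^{\,i+b-j},\qquad 1\le i\le a,\quad 1\le j\le b.
$$

We work on a random access machine with words of $\Theta(\log M)$ bits and unlimited memory. An arithmetic operation on words (including division with remainder), a comparison, a memory access, and drawing a word of fair random bits each take one unit of time. Real numbers are stored in fixed point. A number with $O(\log M)$ binary digits is called \emph{short}, and operations on short numbers take time $O(1)$. Longer numbers occur only in one exceptional procedure, where they are paid for word by word. The letter $C$ denotes positive constants that may change from line to line.

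\section{Markov step $n\mapsto n-1$}

Write $\Delta(u)=\prod_{i<j}(u_j-u_i)$. For $n\ge2$, $x\in\mathcal X_n$ and $y\in\mathcal X_{n-1}$ set
$$
P_n(x,y)=\begin{cases}(n-1)!\,\Delta(y)/\Delta(x),&y\prec x,\\0,&\text{otherwise.}\end{cases}
$$
For the hexagon, these are the co-transition probabilities of \cite{BG} written in terms of horizontal lozenges.

Let $U_1<\dots<U_{n-1}$ be the order statistics of $n-1$ independent uniform variables on $[0,1]$. Put $U_0=0$, $U_n=1$ and
$$
w_j=U_j-U_{j-1},\qquad j=1,\dots,n.
$$
The vector $w$ is uniformly distributed on the simplex. We recall the following fact together with its short proof.

\begin{proposition}[\cite{Dix}, \cite{And}]\label{Prop_DA}
Let $\xi_1<\dots<\xi_n$ be real. The function $\sum_j w_j/(t-\xi_j)$ has exactly one zero $u_i$ in each interval $(\xi_i,\xi_{i+1})$. The vector $u$ has density $(n-1)!\,\Delta(u)/\Delta(\xi)$ on the product of these intervals.
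\end{proposition}
\begin{proof}
On each interval the function decreases from $+\infty$ to $-\infty$. Since $\sum w_j=1$, it equals $Q(t)/\prod_j(t-\xi_j)$ with $Q(t)=\prod_i(t-u_i)$, and
$$
w_j=\frac{Q(\xi_j)}{\prod_{l\ne j}(\xi_j-\xi_l)}.
$$
Conversely, every interlacing $u$ gives positive $w_j$ with sum $1$. The vector $w$ is an invertible affine function of the non-leading coefficients of $Q$, and the Jacobian of these coefficients with respect to $u$ is $\pm\Delta(u)$. Hence the density is proportional to $\Delta(u)$. Its normalization is
$$
\int\Delta(u)\,du=\det\left[\frac{\xi_{i+1}^k-\xi_i^k}{k}\right]_{i,k=1}^{n-1}=\frac{\Delta(\xi)}{(n-1)!}.\qedhere
$$
\end{proof}

\begin{theorem}\label{Th_round}
Let $x\in\mathcal X_n$, and let $u_1<\dots<u_{n-1}$ be the zeros of $f(t)=\sum_jw_j/(t-x_j)$. Then $(\lfloor u_1\rfloor,\dots,\lfloor u_{n-1}\rfloor)$ has distribution $P_n(x,\cdot)$. Applying this step for $n=N,\dots,2$ with independent vectors $w$ yields a uniformly random pattern with the given top row.
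\end{theorem}
\begin{proof}
The integer parts interlace with $x$. By Proposition \ref{Prop_DA}, they are equal to a given $y\prec x$ with probability
$$
\frac{(n-1)!}{\Delta(x)}\det\left[\int_{y_i}^{y_i+1}t^{k-1}dt\right]_{i,k=1}^{n-1}.
$$
The integral is a monic polynomial of degree $k-1$ in $y_i$, so the determinant equals $\Delta(y)$. Finally,
$$
\prod_{n=2}^NP_n(x^n,x^{n-1})=\frac{1!\,2!\cdots(N-1)!}{\Delta(x^N)}
$$
depends only on the top row.
\end{proof}

Since $f$ decreases between its poles, almost surely the new row is
\begin{equation}\label{rule}
y_i=\max\{z\in\mathbb Z\cap[x_i,x_{i+1}):\ z=x_i\text{ or }f(z)>0\}.
\end{equation}

We will also need the mean of this step. In a uniformly random semistandard tableau of shape $\lambda$ with entries in $\{1,\dots,n\}$, each value occurs $|\lambda|/n$ times on average, because Schur polynomials are symmetric. Patterns with top row $\lambda^n$ correspond to tableaux of this shape, and the value $n$ occurs $|\lambda^n|-|\lambda^{n-1}|$ times. Therefore
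\begin{equation}\label{mean}
\sum_yP_n(x,y)\sum_iy_i=\Bigl(1-\frac1n\Bigr)\sum_jx_j-\frac{n-1}2.
\end{equation}
By translation, this remains true when $x$ has negative coordinates.

\medskip
{\bf Remark.} The values of $f$ at the holes are given by a convolution of the weights with the sequence $1/z$. One step thus amounts to a fast Fourier transform, and this is likely the most convenient form for practical use. The next section removes the logarithm in its cost and controls the rounding errors. We make no attempt to optimize the constants.

\section{Algorithmic description}

This section is devoted to the following statement.

\begin{theorem}\label{Th_main}
For any top row $x^N\subset\{0,\dots,M-1\}$, a uniformly random pattern can be sampled exactly in expected time $O(NM)$. In particular, for all $a,b,c\ge1$ the uniform measure on $\Omega_{a\times b\times c}$ can be sampled exactly in expected time $O(ab+bc+ca)$.
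\end{theorem}

From now on we enlarge $M$, by a factor less than four, so that $M=4^\Lambda$ with an integer $\Lambda\ge1$. We fix a row $x\in\mathcal X_n$ and describe how to compute \eqref{rule}.

\subsection{Small values of $f$}

\begin{proposition}\label{Prop_small}
Let $\eta_1,\dots,\eta_n$ be real numbers different from $t$, with $\eta_i<t<\eta_{i+1}$ for some $i$. Then for $\varepsilon>0$
$$
\Prob\Bigl\{\Bigl|\sum_j\frac{w_j}{t-\eta_j}\Bigr|\le\varepsilon\Bigr\}\le\frac{\varepsilon n(\eta_{i+1}-\eta_i)}2.
$$
\end{proposition}
\begin{proof}
Condition on all $U_j$ with $j\ne i$. Then $U_i$ is uniform on an interval of length $w_i+w_{i+1}$, and the sum is an affine function of $U_i$ with slope
\begin{equation}\label{slope}
\frac1{t-\eta_i}+\frac1{\eta_{i+1}-t}\ge\frac4{\eta_{i+1}-\eta_i}.
\end{equation}
The conditional probability is thus at most $\varepsilon(\eta_{i+1}-\eta_i)/(2(w_i+w_{i+1}))$. It remains to note that $\E(w_i+w_{i+1})^{-1}=n-1$. Indeed, $w_i+w_{i+1}$ equals $1$ if $n=2$, and has the ${\rm Beta}(2,n-2)$ distribution if $n>2$.
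\end{proof}

The binary digits of the uniform variables are drawn only when needed, and they are never redrawn. The following \emph{slow procedure} computes \eqref{rule} with probability one. For $B=1,2,\dots$, read $B+O(\log M)$ digits of each variable and compute $f$ at all holes with error at most $2^{-B}$. Stop when all computed values exceed $2^{-B}$ in absolute value; all signs are then known.

Round $B$ takes time $(MB)^{O(1)}$. Round $B+1$ is needed only if $|f(z)|\le2^{1-B}$ at some hole, and by Proposition \ref{Prop_small} this has probability at most $M^32^{-B}$. Hence the running time is bounded by a random variable $T$ with $\E T^2\le M^{C_0}$, for an absolute integer constant $C_0$. By the Cauchy--Schwarz inequality, \emph{calling the slow procedure on any event of probability $O(M^{-C_0})$ adds $O(1)$ to the expected time.} We set
$$
\delta=M^{-C_0-9}.
$$

\subsection{Contribution of distant particles}

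Draw $O(\log M)$ digits of each uniform variable and sort the results. Bucket sort on the leading $\lceil\log_2n\rceil$ digits does this in expected time $O(n)$. Taking differences, we get short numbers $\tilde w_j\ge0$ with
$$
\sum_j|\tilde w_j-w_j|\le\delta/2.
$$
Replacing $w$ by $\tilde w$ changes the value of $f$ at a hole by at most $\delta/2$.

For $0\le\ell\le\Lambda$, a \emph{cell of level $\ell$} is a set $I=\mathbb Z\cap[4^\ell t,4^\ell(t+1))$ with integer index $0\le t<M/4^\ell$. Let $I^*$ be the union of the cells of level $\ell$ whose index differs from $t$ by at most $2^\ell$. For $\ell<\Lambda$, let $\hat I$ be the cell of level $\ell+1$ containing $I$. Then $I^*\subset\hat I^*$, and $\hat I^*$ consists of at most $20\cdot2^\ell$ cells of level $\ell$.

Let $J$ be a cell of level $\ell$ outside $I^*$, with index $t'$. For $z\in I$ and $\eta\in J$ write $z-\eta=D+\tau$ with $D=4^\ell(t-t')$. We have $|\tau|<4^\ell$, $|D|>8^\ell$ and $|z-\eta|>8^\ell$. The polynomial $K_{I,J}(z,\eta)=\sum_{\nu=0}^{15}(-\tau)^\nu/D^{\nu+1}$ therefore satisfies
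\begin{equation}\label{taylor}
\left|\frac1{z-\eta}-K_{I,J}(z,\eta)\right|=\frac{|\tau/D|^{16}}{|z-\eta|}\le2^{-19\ell}.
\end{equation}

To each cell we attach a polynomial $\Phi_I$ of degree at most $15$ and a number $E_I$. Both vanish for the cell of level $\Lambda$. For a cell of level $\ell<\Lambda$ put
$$
\Phi_I(z)=\Phi_{\hat I}(z)+\sum_{J\subset\hat I^*\setminus I^*}\ \sum_{x_j\in J}\tilde w_jK_{I,J}(z,x_j),
\qquad
E_I=E_{\hat I}+2^{-19\ell}\sum_{x_j\in\hat I^*}\tilde w_j,
$$
where $J$ runs over cells of level $\ell$. Induction on the level and \eqref{taylor} give
\begin{equation}\label{far}
\Bigl|\Phi_I(z)-\sum_{x_j\notin I^*}\frac{\tilde w_j}{z-x_j}\Bigr|\le E_I,\qquad z\in I.
\end{equation}

\begin{proposition}\label{Prop_table}
In time $O(M)$ one can compute all $E_I$ exactly, and all $\Phi_I$ with error at most $\delta/4$ on $[0,M]$. If $I$ has level $\ell$, then $\E(E_I+\delta)\le C\,2^{-16\ell}/n$.
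\end{proposition}
\begin{proof}
Compute the partial sums of the sixteen sequences $\tilde w_jx_j^\nu$, $0\le\nu\le15$, and index them by the sites $0,\dots,M-1$. These are exact short numbers. Any sum $\sum_{x_j\in J}\tilde w_jx_j^\nu$ is now available in time $O(1)$. Hence so are the coefficients of the polynomial $\sum_{x_j\in J}\tilde w_jK_{I,J}(z,x_j)$ in $z$, which are ratios of short numbers. Each coefficient of $\Phi_I$ is a sum of $O(M)$ such ratios, and $z^\nu\le M^{15}$. So it suffices to round each ratio to $O(\log M)$ digits. The total time is
$$
\sum_{\ell=0}^\Lambda\frac M{4^\ell}\cdot O(2^\ell)=O(M).
$$

For a cell $I$ of level $\ell$ the set $\hat I^*$ contains at most $20\cdot8^\ell$ particles, and $\E w_j=1/n$. Thus
$$
\E E_I\le\sum_{\ell'\ge\ell}2^{-19\ell'}\Bigl(\frac{20\cdot8^{\ell'}}n+\delta\Bigr).
$$
Since $\delta\le M^{-9}=2^{-16\Lambda}/M\le2^{-16\ell}/n$, the second claim follows.
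\end{proof}

\subsection{Algorithm for the $n\mapsto n-1$ step}

The \emph{test of level $\ell$} at a hole $z$ takes the cell $I\ni z$ of level $\ell$ and computes
$$
f_\ell(z)=\Phi_I(z)+\sum_{x_j\in I^*}\frac{\tilde w_j}{z-x_j}.
$$
The last sum is computed term by term, with total error at most $\delta/4$. This takes time $O(8^\ell)$. By \eqref{far}, the computed value differs from $f(z)$ by at most $E_I+\delta$. The test \emph{succeeds} if the computed value exceeds $E_I+\delta$ in absolute value, in which case it has the same sign as $f(z)$.

The algorithm is as follows.

$\bullet$ Compute the weights $\tilde w_j$ and all $\Phi_I$, $E_I$.

$\bullet$ For each $i$, find $y_i$ in \eqref{rule} by bisection. Whenever the sign of $f(z)$ is required, run the tests of levels $0,1,\dots,\Lambda$ at $z$ until one succeeds.

$\bullet$ If all of them fail, find the whole row by the slow procedure.

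\begin{proposition}\label{Prop_step}
The output of this algorithm has distribution $P_n(x,\cdot)$, and its expected running time is $O(M)$, uniformly in $x$.
\end{proposition}
\begin{proof}
Every sign that the algorithm uses is correct. So the output is \eqref{rule}, and Theorem \ref{Th_round} applies.

The first stage takes expected time $O(M)$. A failure of a test at $z$ implies $|f(z)|\le2(E_I+\delta)$. At level $\Lambda$ we have $E_I=0$, so the slow procedure is called only if $|f(z)|\le2\delta$ at some hole. This has probability at most $M^3\delta$, and contributes $O(1)$.

Now fix $i$, put $g=x_{i+1}-x_i$, and let $z$ be a hole between $x_i$ and $x_{i+1}$. If the test of level $\ell$ fails at $z$, then
$$
E_I+\delta>2^{-8\ell}/n\qquad\text{or}\qquad|f(z)|\le2\cdot2^{-8\ell}/n.
$$
The first event has probability at most $C2^{-8\ell}$, by Proposition \ref{Prop_table} and Markov's inequality. The second has probability at most $g2^{-8\ell}$, by Proposition \ref{Prop_small}.

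A test of level $\ell\ge1$ is used in the search for $y_i$ only if the test of level $\ell-1$ fails at one of these $g-1$ holes. This has probability at most $Cg^22^{-8\ell}$. The bisection asks for at most $1+\log_2g$ signs, so its expected cost is at most
$$
C(1+\log g)\sum_{\ell\ge0}8^\ell\min(1,g^22^{-8\ell})\le C(1+\log g)\,g^{3/4}\le Cg.
$$
The sum of $g$ over all $i$ is less than $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Apply Proposition \ref{Prop_step} for $n=N,\dots,2$. By Theorem \ref{Th_round} the resulting pattern is uniform, and the expected time is $O(NM)$. For the hexagon, rotate the picture so that $c$ is the largest side and use \eqref{hexagon}. Then
$$
(a+b)(a+b+c)\le3(a+b)c\le3(ab+bc+ca).\qedhere
$$
\end{proof}

\section{Thin boxes}

In this section the output is the array $(\pi_{ij})$ rather than the list of lozenges.

\begin{theorem}\label{Th_thin}
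Let $a\le b\le c$. A uniformly random plane partition in the $a\times b\times c$ box can be sampled exactly in expected time $O(ab\log^3(2c))$.
\end{theorem}

We use the top row \eqref{hexagon}, so that $M=O(c)$. For a row $x\in\mathcal X_n$ put $k=\min(n,a)$ and $m=n-k$. The first $m$ particles form the \emph{block} $0,1,\dots,m-1$, and we store only the other $k$. Since $y_i=x_i$ for $i<m$, at most $k$ coordinates of the next row have to be found. The difficulty is that they depend on all $m$ weights of the block, and we have no time to generate these.

\subsection{Two subroutines}

Individual order statistics can be read without generating the others. Given the number $r$ of uniform variables in a dyadic subinterval of $[0,1]$, the number in its left half has distribution ${\rm Bin}(r,1/2)$. We draw these counts on demand and store them in a binary tree. The first $B$ digits of any $U_j$ are then found by descending $B$ levels.

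We use the following result of \cite{BKPPT}: on a machine with words of $\Omega(\log r)$ bits, ${\rm Bin}(r,1/2)$ can be sampled exactly in expected time $O(1)$. Whether a draw is made depends only on earlier draws, so in computing expected times we may count each draw as one operation. Thus a short approximation to $U_j$ costs $O(\log M)$. The slow procedure reads its digits from the same tree, and the bound on its cost is unchanged.

\begin{proposition}\label{Prop_tree}
Let $\eta_1,\dots,\eta_r\in\{0,\dots,M-1\}$, and let $p_j\ge0$ be short numbers with sum at most $1$. After preprocessing in time $O(r\log^2M)$, the sum $\sum_jp_j/(z-\eta_j)$ can be computed with error at most $\delta/2$ in time $O(\log^2M)$, at any integer $z\in[0,M)$ other than the $\eta_j$.
\end{proposition}
\begin{proof}
For a dyadic interval of integers $J$, let $|J|$ be its cardinality and $o_J$ its midpoint. Store the intervals that contain a pole in a binary tree, together with the moments
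$$
\sum_{\eta_j\in J}p_j\Bigl(\frac{\eta_j-o_J}{|J|}\Bigr)^\nu,\qquad0\le\nu\le\log_2(8/\delta).
$$
Each pole lies in $O(\log M)$ intervals, which gives the preprocessing time.

Given $z$, descend from the root, and split $J$ as long as $|z-o_J|<|J|$. At most two intervals of each length are split, so the poles get partitioned among $O(\log M)$ intervals with $|z-o_J|\ge|J|$. For $\eta$ in such an interval,
$$
\frac1{z-\eta}=\frac1{z-o_J}\sum_{\nu\ge0}\Bigl(\frac{\eta-o_J}{|J|}\Bigr)^\nu\Bigl(\frac{|J|}{z-o_J}\Bigr)^\nu,
$$
and the $\nu$th term is at most $2^{-\nu}$ in absolute value. The stored moments therefore give the sum with error at most $\delta/4$. All factors are bounded by $1$, so $O(\log M)$ digits keep the rounding errors below $\delta/4$.
\end{proof}

\subsection{Merging the poles of the block}

Let $m\ge1$, and let $d=x_{m+1}-m$ be the number of holes immediately above the block. For $s\ge1$, divide the block into consecutive groups of $s$ particles, the last group possibly being shorter. Define $f_s^+$ by moving each pole of $f$ in the block to the right end of its group. Define $f^-_s$ in the same way with left ends. These functions have at most $k+m/s+1$ poles, and the residues are differences of order statistics. For $m\le i<n$, let $y_i^\pm$ be given by \eqref{rule} with $f_s^\pm$ in place of $f$.

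\begin{proposition}\label{Prop_merge}
If $s\le d+1$, then $y_i^-\le y_i\le y_i^+$ for $m\le i<n$, and
$$
\Prob\{y^-\ne y^+\}\le2sk/n.
$$
\end{proposition}
\begin{proof}
For an integer $\sigma\le d$, shift the whole block by $\sigma$. This gives another element of $\mathcal X_n$. Let $y^{(\sigma)}$ be the result of \eqref{rule} for it, with the same weights. The term $w_j/(z-\eta)$ increases in $\eta$ for $\eta<z$, and merging moves each pole by at most $s-1$. Hence
$$
y_i^{(1-s)}\le y_i^-\le y_i\le y_i^+\le y_i^{(s-1)},\qquad m\le i<n.
$$
For $i=m$ we also use here that the left end of the range of $z$ in \eqref{rule} moves together with the block.

The shift adds $m\sigma$ to the sum of the particles, and it adds $\sigma$ to each of the deterministic coordinates $y_1,\dots,y_{m-1}$. By Theorem \ref{Th_round} and \eqref{mean},
$$
\E\sum_{i\ge m}\bigl(y_i^{(\sigma)}-y_i\bigr)=\Bigl(1-\frac1n\Bigr)m\sigma-(m-1)\sigma=\frac{\sigma k}n.
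$$
So the nonnegative integer $\sum_{i\ge m}(y_i^+-y_i^-)$ has mean at most $2(s-1)k/n$.
\end{proof}

Large groups are allowed only when $d$ is large. The next statement shows that this is usually the case.

\begin{proposition}\label{Prop_room}
Let $x$ be row number $a+m$ of the uniformly random pattern, where $1\le m\le b\le c$. Then $\E\bigl(m/(d+1)\bigr)\le1+a\log(c+1)$.
\end{proposition}
\begin{proof}
We have $d=\lambda_a^{a+m}$. If $m=b$, then $d=c$ and the claim is clear. Otherwise $d=\pi_{a,b-m}$.

The numbers $c-\pi_{ij}+i$ form a uniformly random semistandard tableau of shape $a\times b$ with entries in $\{1,\dots,a+c\}$. Each value occurs in it $ab/(a+c)\le a$ times on average. If $d\le t$, then more than $m$ entries of the last row are at least $a+c-t$. Markov's inequality gives $\Prob\{d\le t\}\le(t+1)a/m$. Therefore
$$
\E\frac1{d+1}=\frac1{c+1}+\sum_{t=0}^{c-1}\frac{\Prob\{d\le t\}}{(t+1)(t+2)}\le\frac1{c+1}+\frac am\log(c+1).\qedhere
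$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_thin}]
Consider one step with $m\ge1$. Let $s_0$ be the largest power of two not exceeding $\min(d+1,\max(1,m/k))$. For $s=s_0,s_0/2,\dots,1$ perform the following \emph{stage}.

$\bullet$ Read the order statistics that determine $f_s^\pm$, with enough digits to make the total error in the residues at most $\delta/2$.

$\bullet$ Find $y^+$ and $y^-$ by bisection, using Proposition \ref{Prop_tree} to evaluate $f_s^\pm$ within $\delta$. If a computed value is at most $\delta$ in absolute value, finish the step by the slow procedure.

$\bullet$ If $y^+=y^-$, output this common value and stop.

For $s=1$ we have $f_s^\pm=f$, so the process stops. By Proposition \ref{Prop_merge} its output is \eqref{rule}. The slow procedure is called only if $|f_s^\pm(z)|\le2\delta$ for some $s$, some choice of sign and some hole $z$. By Proposition \ref{Prop_small} this has probability $O(M^4\delta)$, so it contributes $O(1)$.

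Stage $s$ costs $O(k\log^3M+(m/s)\log^2M)$. A stage $s<s_0$ is reached only if $y^+\ne y^-$ at stage $2s$, which has probability at most $4sk/m$. These bounds sum to at most $4$, because $s_0>1$ forces $s_0\le m/k$. There are $O(\log M)$ stages, so all stages after the first have expected total cost $O(k\log^3M)$. For the first stage we use $m/s_0\le2k+2m/(d+1)$. Averaging over $x$ by Proposition \ref{Prop_room}, we find that the step takes expected time $O(a\log^3M)$.

If $m=0$, we run one stage with $f$ itself, at the same cost. There are fewer than $2b$ steps in all.
\end{proof}

\section{$q$-deformed measures}

Fix $q>1$ and $\beta\le1$. To a particle at site $z$ of row $n$ assign the \emph{height} $s=z+(N-n)/2$, which is the vertical coordinate of the corresponding lozenge. Consider the probability measure on patterns with a given top row that is proportional to
\begin{equation}\label{weight}
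\prod_{\text{particles in rows }1,\dots,N-1}v(s),\qquad v(s)=q^s-\beta q^{-s}.
\end{equation}
All factors are positive, since $s\ge1/2$ in these rows.

For the hexagon these are measures from \cite{BGR}. The value $\beta=0$ gives $q^{\rm volume}$, while $\beta>0$ and $\beta<0$ give the real and the imaginary $q$-Racah cases. In the real case our condition $\beta\le1$ requires positivity on the whole trapezoid, which is more than \cite{BGR} requires. We do not treat the trigonometric case.

Put $\varphi(s)=q^s+\beta q^{-s}$ and $\varphi_n(z)=\varphi(z+(N-n)/2)$. These functions increase on $[0,\infty)$.

\begin{proposition}\label{Prop_q}
Given a row $x\in\mathcal X_n$, let $u_i$ be the zeros from Proposition \ref{Prop_DA} for $\xi_j=\varphi_n(x_j)$, and set $y_i=\lfloor\varphi_n^{-1}(u_i)\rfloor$. Applying this step for $n=N,\dots,2$ produces a pattern with distribution \eqref{weight}.
\end{proposition}
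\begin{proof}
Let $s$ be the height of a particle $y_i$ in row $n-1$. The corresponding range of $u_i$ has endpoints $\varphi_\pm=\varphi(s\pm\frac12)$. One checks that
\begin{gather*}
\varphi_+-\varphi_-=(q^{1/2}-q^{-1/2})\,v(s),\qquad\varphi_++\varphi_-=(q^{1/2}+q^{-1/2})\,\varphi(s),\\
\varphi_+\varphi_-=\varphi(s)^2+\beta(q+q^{-1}-2).
\end{gather*}
The ratio $(\varphi_+^k-\varphi_-^k)/(\varphi_+-\varphi_-)$ is a symmetric polynomial of degree $k-1$ in $\varphi_\pm$. Hence $\int_{\varphi_-}^{\varphi_+}t^{k-1}dt$ is $v(s)$ times a fixed polynomial of degree at most $k-1$ in $\varphi(s)=\varphi_{n-1}(y_i)$. As in Theorem \ref{Th_round}, the probability of $y\prec x$ is
$$
{\rm const}\cdot\frac{\Delta(\varphi_{n-1}(y))}{\Delta(\varphi_n(x))}\prod_iv\bigl(y_i+\tfrac{N-n+1}2\bigr),
$$
with a constant independent of $x$ and $y$. The Vandermonde determinants telescope in the product over $n$.
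\end{proof}

\begin{theorem}\label{Th_q}
Let $q>1$ and $\beta\le1$ be ratios of short integers, and let $\kappa$ be a constant. Suppose that $\beta\ge0$ or $q^M\le\kappa$. Then the measure \eqref{weight} can be sampled exactly in expected time $O(NM)$, uniformly in such $q$ and $\beta$.

In particular, for every $q>0$ that is a ratio of short integers, the measure $q^{\rm volume}$ on $\Omega_{a\times b\times c}$ can be sampled exactly in expected time $O(ab+bc+ca)$.
\end{theorem}
\begin{proof}
Enlarging $M$ to a power of four only changes the constant $\kappa$. Put $\theta=\log q$. Since
$$
\varphi(s)-\varphi(s')=(q^s-q^{s'})(1-\beta q^{-s-s'}),
$$
we have
$$
G(z,\eta):=\frac{\varphi_n'(z)}{\varphi_n(z)-\varphi_n(\eta)}=G_1(z-\eta)+G_2(z+\eta+N-n),
$$
where
$$
G_1(t)=\frac\theta{1-q^{-t}},\qquad G_2(t)=\frac{\theta\beta}{q^t-\beta}.
$$
At a hole $\varphi_n'(z)>0$. So the step of Proposition \ref{Prop_q} is given by \eqref{rule} with $f(z)=\sum_jw_jG(z,x_j)$, and this function changes sign once between neighboring particles. Section 3 used three properties of the kernel $1/(z-\eta)$, which we now verify for $G$.

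\emph{1. The slope bound \eqref{slope}.} Let $\eta<z<\eta'$. If $\beta\ge0$, then $G_2$ is nonincreasing on $(0,\infty)$. Also $G_1(t)=\frac\theta2+\frac\theta2\coth\frac{\theta t}2$, and $\coth t\ge1/t$ for $t>0$. Therefore
$$
G(z,\eta)-G(z,\eta')\ge\frac1{z-\eta}+\frac1{\eta'-z}.
$$
If $\beta<0$, then $\varphi_n'$ varies by a factor at most $\kappa$ on $[0,M]$. The mean value theorem gives the same bound divided by $\kappa$. Thus Proposition \ref{Prop_small} holds for $G$, up to a constant factor.

\emph{2. The approximation \eqref{taylor}.} The function $1/(1-e^{-t})$ has a simple pole at $0$, and its derivatives decay exponentially at $\pm\infty$. By scaling, $|G_1^{(16)}(t)|\le C|t|^{-17}$ uniformly in $\theta$.

If $\beta=0$, then $G_2=0$. If $\beta=q^{-t_0}$ with $t_0\ge0$, then $G_2(t)=G_1(t+t_0)-\theta$ obeys the same bound for $t>0$. If $\beta<0$, then $G_2(t)=-\theta/(1+e^{\theta t}/|\beta|)$, so that $|G_2^{(16)}|\le C\theta^{17}\le CM^{-17}$.

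Note that $z+\eta+N-n\ge|z-\eta|$. Hence, for cells $I,J$ as in \eqref{taylor}, both sixteenth derivatives are $O(8^{-17\ell})$ on the rectangle spanned by $I\times J$. Let $K_{I,J}$ be the Taylor polynomial of $G$ of degree $15$ at the corner $(\min I,\min J)$. Its error is $O(4^{16\ell}8^{-17\ell})=O(2^{-19\ell})$. We multiply all $E_I$ by a fixed upper bound for the implied constant.

\emph{3. Evaluation in constant time.} We have $G_1'=\theta G_1-G_1^2$ and $G_2'=-\theta G_2-G_2^2$. So all required Taylor coefficients are fixed polynomials in $\theta$ and the values of $G_1,G_2$ at integers. Compute $\theta$ once, in time $(\log M)^{O(1)}$, and tabulate $q^{-t}$ for $1\le t\le3M$ by repeated multiplication. Negative arguments are handled by $G_1(-t)=\theta-G_1(t)$. For $t\ge1$ the denominators $1-q^{-t}$ and $1-\beta q^{-t}$ are at least $1-q^{-1}\ge M^{-O(1)}$. Hence all these quantities are bounded by $M^{O(1)}$, and $O(\log M)$ digits in them and in the weights give the accuracy required in Section 3. With $B$ more digits the same computation takes time $(MB)^{O(1)}$, as the slow procedure requires.

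The proofs of Propositions \ref{Prop_table} and \ref{Prop_step} now apply with different constants, which gives the first claim. For the second, take $\beta=0$ and permute the sides so that $c$ is the largest; this preserves the volume. The case $q<1$ reduces to $q>1$ by taking the complement of the plane partition in the box, and $q=1$ is Theorem \ref{Th_main}.
\end{proof}

\end{document}
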